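\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thmMain}{Theorem}
\renewcommand{\thethmMain}{\Alph{thmMain}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pol}{\mathsf{P}}
\newcommand{\polQ}{\mathsf{Q}}
\newcommand{\DC}{\mathbb{DC}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ssm}{\smallsetminus}
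\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\defn}[1]{\emph{#1}}

\title{Minkowski decomposability of generic $3$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Already in dimension~$3$, the face lattice of a polytope does not determine whether it is a nontrivial Minkowski sum. We characterize the combinatorial types of $3$-polytopes that are decomposable in every realization. More generally, we give a combinatorial formula for the smallest dimension of the deformation cone among all realizations of a $3$-polytope, and we show that it can be evaluated in deterministic polynomial time. Smilansky's theorem (1987) that a $3$-polytope with more vertices than facets is decomposable is the simplest case of our obstruction.

The formula follows from a structure theorem: in a generic realization, every linear relation among the equations of the deformation cone is a sum of relations supported on rigid sets of vertices. As applications, we find indecomposable realizations for a large class of $4$-valent polytopes, and we determine the least Picard number of a projective toric threefold with a fan of given combinatorial type.
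\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \defn{deformation} of a polytope $\pol$ is a Minkowski summand of a positive dilate of~$\pol$. Taken up to translation, the deformations form a polyhedral cone $\DC(\pol)$, the \defn{deformation cone}. The polytope is \defn{indecomposable} if this cone is a ray, and \defn{decomposable} otherwise. A \defn{realization} of $\pol$ is a polytope with the same face lattice.

Since the work of Gale~\cite{Gale} and Shephard~\cite{Shephard}, a central aim of the subject has been to read decomposability from the combinatorics of a polytope. Many sufficient conditions for indecomposability are available \cite{Shephard,Kallay,McMullen,PY,PP}, as are linear algebra tests for a polytope with given coordinates~\cite{Meyer,Smilansky}. However, Kallay exhibited a $3$-polytope with both decomposable and indecomposable realizations~\cite{Kallay}. This leads to the problem that we solve here: \emph{which combinatorial types of $3$-polytopes force decomposability, and which admit an indecomposable realization?}

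Let $V$ and $F$ be the sets of vertices and facets of a $3$-polytope. Smilansky~\cite{Smilansky} proved that it is decomposable if $|V|>|F|$, and indecomposable if $|F|\geq 2|V|-6$. Between these bounds, a facet all of whose vertices are simple forces decomposability~\cite{Shephard}, and the types with at most $15$ edges were classified case by case by Yost and Przes\l awski~\cite{Yost,PY}. To our knowledge, no general characterization was known. Recent work on how $\dim\DC(\pol)$ depends on the realization concerns particular families, such as products of simplices~\cite{CDGRY} and combinatorial zonotopes with quadrilateral $2$-faces~\cite{COPP}.

Our answer uses two notions.
\begin{itemize}
\item The \defn{excess} of a set $U\subseteq V$ is
\[\ex(U)=\sum_{v\in U}(\deg v-3)-|F(U)|+4,\]
where $F(U)$ is the set of facets containing a vertex of~$U$. By Euler's formula, $\ex(V)=|F|-|V|$.
\item A family of subsets of $V$, each with at least two elements, is \defn{thin} if no two members share two vertices, and no three members pairwise intersect in three distinct vertices.
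\end{itemize}

\begin{thmMain}[Theorem~\ref{thm:main}]\label{thm:A}
For every $3$-polytope $\pol$,
\[\min_{\polQ}\ \dim\DC(\polQ)\;=\;|V|-|F|+1+\max_{\cC}\ \sum_{C\in\cC}\ex(C),\]
where $\polQ$ ranges over the realizations of $\pol$ and $\cC$ over the thin families. The minimum is attained on an open dense set of realizations. In particular, all realizations of $\pol$ are decomposable if and only if some thin family has total excess greater than $|F|-|V|$.
\end{thmMain}

The empty family gives Smilansky's condition $|V|>|F|$. Although the maximum involves exponentially many families, it can be computed efficiently.

\begin{thmMain}[Theorem~\ref{thm:algo}]\label{thm:B}
The number in Theorem~\ref{thm:A} can be computed from the graph of $\pol$ in deterministic polynomial time. In particular, one can decide in polynomial time whether a $3$-polytope has an indecomposable realization.
\end{thmMain}

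Theorem~\ref{thm:A} resembles the formula of Lov\'asz and Yemini for generic rigidity in the plane~\cite{LY}. The closest earlier count is Whiteley's theorem on parallel redrawings of point--plane incidence structures with \emph{generic normals}~\cite{Whiteley}. It does not answer our question, because the normals of a generic realization need not be generic. For instance, they satisfy nontrivial algebraic relations as soon as $|F|>|V|$.

Our proof, in Section~\ref{sec:formula}, exploits these relations. At a generic realization they allow each deformation to act as a linear operator on the space of \emph{stresses}, the linear relations among the equations of the deformation cone. An Euler count shows that the generalized eigenvectors of this operator split over \emph{dependent} sets of vertices, a notion that we take from Padrol and Poullot~\cite{PP}. Iterating, we decompose all stresses over rigid sets, where they can be counted. Section~\ref{sec:algo} presents the algorithm. Section~\ref{sec:applications} gives applications to $4$-valent polytopes and to toric threefolds.

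We only study the minimum of $\dim\DC$. Its maximum, which decides whether \emph{every} realization is indecomposable, is not determined here.

\section{The generic dimension of the deformation cone}\label{sec:formula}

\subsection{Preliminaries}

\subsubsection{Incidence structures}
The algorithm will delete incidences, so we work in slightly greater generality than polytopes. A \defn{planar incidence structure} is a triple $J=(V,F,I)$, where $V$ and $F$ are finite sets of \defn{vertices} and \defn{facets}, $|V|\geq2$, and $I\subseteq V\times F$ is the arc set of a planar bipartite graph. We write $v\in f$ for $(v,f)\in I$, and we define $U\cap f$ and $F(U)$ accordingly. The \defn{excess} of $U\subseteq V$ is
\begin{equation}\label{eq:excess}
\ex(U)=\sum_{f\in F}\max\bigl(|U\cap f|-1,\,0\bigr)-3|U|+4 .
\end{equation}
For polytopes, this agrees with the formula in the introduction. We will often use that a simple planar bipartite graph with $N\geq 3$ nodes has at most $2N-4$ arcs. In particular, a nonempty one has a node of degree at most~$3$.

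A \defn{configuration} of $J$ is a triple $(n,h,p)\in(\R^3)^F\times\R^F\times(\R^3)^V$ in the zero set $\cR(J)$ of the map
\[\Phi(n,h,p)=\bigl(\ip{n_f}{p_v}-h_f\bigr)_{(v,f)\in I}.\]
It is \defn{nondegenerate} if it satisfies the first three of the following open conditions, and \defn{in general position} if it satisfies all four.
\begin{enumerate}[(N1)]
\item $\ip{n_f}{p_v}\neq h_f$ whenever $v\notin f$.
\item Any three or fewer of the points $p_v$ are affinely independent.
\item The normals $n_f$ of any three or fewer facets with a common vertex are linearly independent.
\item The normals $n_f$ of any three or fewer facets are linearly independent.
\end{enumerate}
All configurations below are nondegenerate.

For $U\subseteq V$, the spaces of \defn{redrawings} and of \defn{stresses} of $U$ are
\begin{align*}
\cD(U)&=\bigl\{q\in(\R^3)^U ~;~ \ip{n_f}{q_u}=\ip{n_f}{q_v}\text{ for all $f\in F$ and }u,v\in U\cap f\bigr\},\\
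\Omega(U)&=\Bigl\{\omega\in\R^I ~;~ \omega_{vf}=0\text{ if }v\notin U,\quad \sum\nolimits_f\omega_{vf}\,n_f=0\text{ for all }v,\quad \sum\nolimits_v\omega_{vf}=0\text{ for all }f\Bigr\}.
\end{align*}
We denote their complexifications by a subscript $\CC$, and we extend $\ip{\cdot}{\cdot}$ bilinearly.

\begin{remark}\label{rmk:support}
View the support of a real or complex stress as a graph without isolated nodes. Its facets have degree at least~$2$, and its vertices have degree at least~$4$ by~(N3). In particular, $\Omega(U)=0$ if $|U|\leq1$.
\end{remark}

\begin{lemma}\label{lem:count}
For every $U\subseteq V$, we have $\dim\Omega(U)=\ex(U)+\dim\cD(U)-4$.
\end{lemma}

\begin{proof}
Let $I(U)$ be the set of incidences at vertices of $U$. Consider the linear map $(\R^3)^U\times\R^{F(U)}\to\R^{I(U)}$ given by $(q,g)\mapsto(\ip{n_f}{q_v}-g_f)$. Its kernel is isomorphic to $\cD(U)$, and the orthogonal complement of its image is $\Omega(U)$. Hence $\dim\cD(U)-\dim\Omega(U)=3|U|+|F(U)|-|I(U)|=4-\ex(U)$.
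\end{proof}

\subsubsection{Polytopes}
The vertex--facet incidences of a $3$-polytope $\pol$ form a planar incidence structure $J(\pol)$. We draw it on the boundary of $\pol$ by joining an interior point of each facet to its vertices.

A realization of $\pol$, together with a choice of outer facet normals, is a nondegenerate configuration of $J(\pol)$. These configurations form an open subset of $\cR(J(\pol))$. Indeed, after a small perturbation within $\cR(J(\pol))$, each $f$ still spans a facet of the convex hull of the points, with the same vertices in the same cyclic order. These facets close up to a surface, so there are no others.

The deformations of $\pol$ correspond to the maps $q\in(\R^3)^V$ for which $q_u-q_v$ is a nonnegative multiple of $p_u-p_v$ for every edge $uv$~\cite{Shephard,Kallay}. Allowing arbitrary real multiples gives exactly $\cD(V)$, since every edge lies on two facets and every facet has a connected graph. For $q=p$ all the multiples are positive, so the deformations span $\cD(V)$. Factoring out translations and using Lemma~\ref{lem:count}, we get
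\begin{equation}\label{eq:DC}
\dim\DC(\pol)=\dim\cD(V)-3=|V|-|F|+1+\dim\Omega(V).
\end{equation}

\subsection{Dependent sets and thin families}

A \defn{homothety} is a map $v\mapsto\lambda p_v+t$, with \defn{ratio} $\lambda\in\R$ and $t\in\R^3$. If $|U|\geq2$, the homotheties form a $4$-dimensional subspace of $\cD(U)$. The next definition adapts the dependent sets of~\cite{PP} to incidence structures.

\begin{definition}
A set $X\subseteq U$ with $|X|\geq2$ is \defn{dependent in $U$} if every $q\in\cD(U)$ agrees with a homothety on~$X$. A set is \defn{rigid} if it is dependent in itself. The \defn{rigid components} are the maximal rigid subsets of~$V$.
\end{definition}

By Lemma~\ref{lem:count}, every $U$ with $|U|\geq2$ satisfies
\begin{equation}\label{eq:rigid}
\dim\Omega(U)\geq\ex(U),\qquad\text{with equality if and only if $U$ is rigid.}
\end{equation}
The first two of the following gluing rules are versions of \cite[Theorems~8 and~9]{Kallay}.

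\begin{lemma}\label{lem:gluing}
Let $X,Y,Z$ be dependent in $U$.
\begin{enumerate}[(i)]
\item If $|X\cap Y|\geq2$, then $X\cup Y$ is dependent in $U$.
\item If there are distinct vertices $a,b,c$ with $a,b\in X$ and $b,c\in Y$ and $a,c\in Z$, then $X\cup Y\cup Z$ is dependent in~$U$.
\item If $a\in X\cap Y$ and some facet $f$ not containing $a$ meets both $X$ and $Y$, then $X\cup Y$ is dependent in~$U$.
\end{enumerate}
In particular, a set of at least two vertices is dependent in $U$ as soon as all its pairs are.
\end{lemma}

\begin{proof}
Let $q\in\cD(U)$ have ratios $\alpha,\beta,\gamma$ on $X,Y,Z$. Two homotheties that agree at a vertex and have the same ratio are equal, so it suffices to compare ratios. This is immediate in~(i). In~(ii), we have $\alpha(p_a-p_b)+\beta(p_b-p_c)+\gamma(p_c-p_a)=0$, so $\alpha=\beta=\gamma$ by~(N2). In~(iii), take $x\in X\cap f$ and $y\in Y\cap f$. The equality $\ip{n_f}{q_x-q_a}=\ip{n_f}{q_y-q_a}$ reads $(\alpha-\beta)(h_f-\ip{n_f}{p_a})=0$, so $\alpha=\beta$ by~(N1). For the last statement, apply~(ii) to the triples containing a fixed pair, and glue them with~(i).
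\end{proof}

\begin{definition}
Let $\cC$ be a family of subsets of $V$, each with at least two elements. It is \defn{thin} if it satisfies (T1) and (T2), and \defn{separated} if it also satisfies~(T3).
\begin{enumerate}[(T1)]
\item Two distinct members share at most one vertex.
\item If each pair of a triple of vertices lies in some member, then one member contains the triple.
\item If two distinct members share a vertex $a$, then every facet meeting both contains~$a$.
\end{enumerate}
We denote by $\sigma(J)$ the maximum of $\sum_{C\in\cC}\ex(C)$ over all thin families $\cC$, including the empty one.
\end{definition}

\begin{corollary}\label{cor:separated}
For every $U\subseteq V$, the maximal sets dependent in $U$ form a separated family. So do the rigid components.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:gluing}. For rigid components, take for $U$ the union of the two or three sets involved.
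\end{proof}

We can already prove one half of Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:lower}
If $\cC$ is thin, then the sum $\sum_{C\in\cC}\Omega(C)$ is direct. Consequently, $\dim\Omega(V)\geq\sigma(J)$ for every nondegenerate configuration.
\end{proposition}

\begin{proof}
Suppose that $\sum_C\omega^C=0$, where the $\omega^C\in\Omega(C)$ are not all zero, and let $H$ be the union of their supports. Every arc of $H$ lies in at least two supports. By Remark~\ref{rmk:support}, the vertices of $H$ have degree at least~$4$, so some facet $f$ of $H$ has degree at most~$3$. Every support that reaches $f$ uses at least two arcs at $f$, and two different supports share at most one of them by~(T1). Hence $f$ has three neighbors, and their three pairs lie in three distinct members. This contradicts (T1) and~(T2). The inequality now follows from~\eqref{eq:rigid}.
\end{proof}

\begin{example}
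Stack a pyramid on each base of a prism over a $k$-gon. Then $|V|=2k+2$ and $|F|=3k$, and the vertex set of each pyramid has excess~$1$. These two sets give $\dim\DC\geq5-k$. For $k=3$, all realizations are therefore decomposable, although $|V|<|F|$. For $k=4$, the bound is trivial, and this is Kallay's polytope, which has an indecomposable realization.
\end{example}

\subsection{Generic configurations}

The \defn{moment} of $\omega\in\Omega(U)$ with respect to $q\in\cD(U)$ is
\[\mu(\omega,q)=\Bigl(\sum\nolimits_{v\in U\cap f}\omega_{vf}\,q_v\Bigr)_{f\in F}\in(\R^3)^F .\]
The next lemma is the classical argument behind the Legendre--Steinitz theorem; see~\cite{SR,RSZ}.

\begin{lemma}\label{lem:steinitz}
The map $\Phi$ is a submersion at every nondegenerate configuration.
\end{lemma}

\begin{proof}
Its differential sends $(\dot n,\dot h,\dot p)$ to $(\ip{\dot n_f}{p_v}+\ip{n_f}{\dot p_v}-\dot h_f)_{(v,f)\in I}$. A vector orthogonal to the image is a stress $\omega$ with $\mu(\omega,p)=0$. In its support, the vertices have degree at least~$4$, and so do the facets by~(N2). Planarity forces $\omega=0$.
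\end{proof}

\begin{definition}
A configuration is \defn{generic} if it is in general position and has a neighborhood in $\cR(J)$ on which $\dim\Omega(U)$ is constant for every $U\subseteq V$.
\end{definition}

\begin{lemma}\label{lem:dense}
The generic realizations of a $3$-polytope $\pol$ are open and dense among its realizations. Every structure obtained from $J(\pol)$ by deleting incidences has a generic configuration.
\end{lemma}

\begin{proof}
Genericity is an open condition. Each $\dim\Omega(U)$ is upper semicontinuous. Thus, in any nonempty open set of configurations in general position, one that minimizes $\sum_U\dim\Omega(U)$ is generic. It remains to find configurations in general position.

Given a realization, place the origin in its interior. The vectors $n_f/h_f$ are the vertices of the polar polytope, so no three are collinear. For small $t\in\R^3$, replace $n_f$ by $n_f+h_ft$ and $p_v$ by $p_v/(1+\ip{t}{p_v})$. This gives a nearby realization, which satisfies~(N4) if $t$ avoids finitely many planes.

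By Lemma~\ref{lem:steinitz}, a realization in general position can be perturbed so that the coordinates of $\Phi$ are zero on a prescribed set of incidences and nonzero on the others. This proves the second statement.
\end{proof}

Apart from general position, the following is the only consequence of genericity that we need.

\begin{proposition}\label{prop:tangent}
In a generic configuration, for all $U\subseteq V$, $\omega\in\Omega(U)$ and $q\in\cD(U)$, there is $\omega'\in\Omega(V)$ with $\mu(\omega,q)=\mu(\omega',p)$.
\end{proposition}

\begin{proof}
Let $\dot n\in(\R^3)^F$ be orthogonal to the subspace $\mu(\Omega(V),p)$. We must show that it is orthogonal to $\mu(\omega,q)$.

The vector $(\ip{\dot n_f}{p_v})_{(v,f)\in I}$ is orthogonal to $\Omega(V)$. By the proof of Lemma~\ref{lem:count}, it equals $(\dot h_f-\ip{n_f}{\dot p_v})_{(v,f)\in I}$ for some $\dot h$ and~$\dot p$. Thus $(\dot n,\dot h,\dot p)$ lies in the kernel of the differential of~$\Phi$. By Lemma~\ref{lem:steinitz}, it is the velocity at $s=0$ of a smooth curve $(n(s),h(s),p(s))$ in $\cR(J)$ through our configuration.

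By genericity and Lemma~\ref{lem:count}, $\dim\cD(U)$ is constant along this curve for small~$s$. Hence $q$ extends to a smooth family of redrawings $q(s)$. For each $f$, the number $\ip{n_f(s)}{q_v(s)}$ does not depend on $v\in U\cap f$, and $\sum_v\omega_{vf}=0$. Therefore $\sum_{v,f}\omega_{vf}\ip{n_f(s)}{q_v(s)}=0$ for all small~$s$. Differentiating at $s=0$ gives
\[0=\ip{\dot n}{\mu(\omega,q)}+\sum_{v\in U}\Bigl\langle\sum\nolimits_f\omega_{vf}\,n_f,\ \dot q_v\Bigr\rangle=\ip{\dot n}{\mu(\omega,q)}.\qedhere\]
\end{proof}

\subsection{Splitting a stress along level sets}

The next lemma is the core of the proof. When all the $\eta^D$ vanish, it says that a stress with zero moment with respect to a redrawing $r$ splits along the level sets of~$r$. The additional terms will take care of Jordan blocks and of the other members of the family.

\begin{lemma}\label{lem:key}
Fix a configuration in general position, a separated family $\cC$, a member $C\in\cC$, and $r\in\cD(C)_\CC$. Let $\cL$ be the partition of $C$ into the level sets of $r$, and let $\cE=\cL\cup(\cC\ssm\{C\})$. Suppose that $\omega\in\Omega(C)_\CC$ and $\eta^D\in\Omega(D)_\CC$, for $D\in\cE$, satisfy
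\[\mu(\omega,r)=\sum_{D\in\cE}\mu(\eta^D,p).\]
Then $\omega\in\sum_{L\in\cL}\Omega(L)_\CC$.
\end{lemma}

\begin{proof}
We must prove that $\sum_{v\in L}\omega_{vf}=0$ for all $L\in\cL$ and $f\in F$, since then the restriction of $\omega$ to each level set is a stress. We will simplify the union of the supports while preserving these sums, and then show that nothing is left.

Every set of $\cE$ lies in a member of $\cC$, and $\cE$ has the following properties.
\begin{enumerate}[(a)]
\item Two distinct sets of $\cE$ share at most one vertex.
\item A set of $\cE$ that contains two vertices of $C$ is a level set.
\item If $a,b,c$ are distinct, and $\{a,b\}\subseteq D_1$ and $\{b,c\}\subseteq D_2$ for distinct $D_1,D_2\in\cE$, then no member of $\cC$ contains $\{a,c\}$.
\end{enumerate}
The first two follow from~(T1). If (c) failed, then (T2) would give a member $M\in\cC$ containing $a,b,c$. If $M=C$, then $D_1$ and $D_2$ are both the level set of~$b$. If $M\neq C$, then $D_1=M=D_2$ by~(T1). Both are contradictions.

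\medskip\noindent\emph{Step 1: reduction.}
Call an incidence \defn{marked} if it lies in the support of some $\eta^D$, and call a vertex marked if it has a marked incidence. Let $H$ be the plane graph formed by the marked incidences and the support of $\omega$, with weights $w(v,f)=\omega_{vf}$. We modify $H$ by merging vertices. Its nodes will be facets and \defn{bags}, which are disjoint sets of vertices, initially singletons. We maintain the following properties.
\begin{enumerate}[(H1)]
\item $H$ is a simple plane bipartite graph without isolated nodes. A facet adjacent to a bag contains some vertex of that bag.
\item A bag is either a single vertex outside $C$, all of whose arcs have weight~$0$, or a subset $x$ of a level set. In the second case it is called \defn{inner}, and it has a \defn{value}~$r_x$.
\item A bag contains at most one marked vertex, and is called marked if it contains one. The marked arcs at a bag are exactly the marked incidences of this vertex.
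\item Unmarked arcs have nonzero weight, and every unmarked bag $x$ satisfies $\sum_fw(x,f)\,n_f=0$.
\item $\sum_{x\subseteq L}w(x,f)=\sum_{v\in L}\omega_{vf}$ for all $L\in\cL$ and $f\in F$.
\end{enumerate}
Suppose that two inner bags $x,y$ have the same value, and that the arcs $xf$ and $yf$ are consecutive around a facet~$f$. We allow two moves.
\begin{enumerate}[(M1)]
\item If at most one of $x,y$ is marked, merge them by contracting a curve drawn alongside $xf$ and~$yf$. Replace each pair of parallel arcs by one arc, which carries the sum of their weights and is marked if one of them was.
\item If $x$ and $y$ are both marked and the arc $yf$ is unmarked, add its weight to $xf$ and delete it.
\end{enumerate}
After each move, delete the unmarked arcs of weight~$0$ and the isolated nodes. The moves preserve (H1)--(H5) and decrease the number of arcs. We may thus assume that no move applies. By~(H5), it suffices to prove that $H$ is now empty. Suppose that it is not, and replace $H$ by one of its connected components.

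Every bag has degree at least~$4$. This follows from Remark~\ref{rmk:support} for marked bags, and from (H4) and (N4) for unmarked ones. By (H1) and $r\in\cD(C)_\CC$,
\begin{equation}\label{eq:orth}
\ip{n_g}{r_x-r_y}=0\qquad\text{whenever a facet $g$ is adjacent to inner bags $x$ and $y$.}
\end{equation}
By (H5) and the hypothesis, every facet $f$ of $H$ satisfies
\begin{equation}\label{eq:balance}
\sum_xw(x,f)=0\qquad\text{and}\qquad\sum_xw(x,f)\,r_x=m_f:=\sum_{D\in\cE}\sum_v\eta^D_{vf}\,p_v,
\end{equation}
where $x$ ranges over the inner neighbors of~$f$. In particular, if $m_f\neq0$, then $f$ has two inner neighbors with different values.

\medskip\noindent\emph{Step 2: facets of small degree.}
Call a region of $H$ a \defn{quadrilateral} if it is bounded by a $4$-cycle. Let $f$ be a facet of degree at most~$3$. We claim that \emph{$f$ has degree~$3$, and some nonzero $u\in\CC^3$ is orthogonal to $n_f$ and to $n_g$ for every facet $g$ that shares a quadrilateral with~$f$.}

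Suppose first that no arc at $f$ is marked. Then $m_f=0$, and the neighbors of $f$ are inner and have nonzero weights. Any two arcs at $f$ are consecutive and no move applies, so the values of the neighbors are distinct. By~\eqref{eq:balance}, there are three of them and they lie on a complex line. By~\eqref{eq:orth}, we can take for $u$ the direction of this line.

Suppose now that some arc at $f$ is marked. Call $D\in\cE$ \defn{active} if $\eta^D$ is nonzero at some incidence of~$f$. It is then nonzero at two or three of them.

Assume that two sets $D_1,D_2$ are active. By~(a), the facet $f$ has three marked incidences, with vertices $a,b,c$ say, where $D_1$ uses exactly $a,b$ and $D_2$ uses exactly $b,c$. By (a) and~(c), no other set is active. Hence $m_f$ is a nontrivial combination of $p_a-p_b$ and $p_b-p_c$, and it is nonzero by~(N2). So two of $a,b,c$ lie in different level sets of~$r$. This is impossible for $\{a,b\}$ and $\{b,c\}$ by~(b), and for $\{a,c\}$ by~(c).

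Hence exactly one set $D$ is active, and $m_f\neq0$ by~(N2). Thus $f$ has two inner neighbors with different values, and by~(b) their arcs to $f$ are not both marked. As at least two arcs at $f$ are marked, $f$ has three neighbors. We name them $x,y,z$ so that $xf$ and $yf$ are marked, $zf$ is unmarked, and $x,z$ are inner with $r_x\neq r_z$. Let $a\in x$ and $b\in y$ be the marked vertices, and set $u=p_a-p_b$. Then $a,b\in D\cap f$, so $u$ is orthogonal to $n_f$, and $m_f$ is a nonzero multiple of~$u$. Either $y$ is not inner, or $r_y=r_x$ by~(b). In both cases \eqref{eq:balance} gives $m_f=w(z,f)(r_z-r_x)$, so $r_z-r_x$ is parallel to~$u$.

Consider a quadrilateral with facets $f$ and $g$. Its two bags are among $x,y,z$, and there are three possibilities.
\begin{itemize}
\item They are inner with different values. Then $\ip{n_g}{u}=0$ by~\eqref{eq:orth}.
\item They are inner with the same value, so they are $x$ and $y$. The arcs $xg$ and $yg$ are consecutive around~$g$. Since (M2) does not apply, both are marked. Hence $a,b\in g$.
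\item One of them is $y=\{b\}$ with $b\notin C$. Then $D\in\cC\ssm\{C\}$ and $a\in C\cap D$. The facet $g$ contains $b\in D$, and it meets $C$ because the other bag is inner. By~(T3), $a,b\in g$.
\end{itemize}
In all three cases $\ip{n_g}{u}=0$, which proves the claim.

\medskip\noindent\emph{Step 3: Euler's formula.}
By~(N4), at most two normals are orthogonal to a given nonzero $u\in\CC^3$. Therefore all the quadrilaterals at a facet $f$ of degree~$3$ have the same second facet~$g$. If two corners at $f$ belonged to quadrilaterals, the bag between these corners would have only the neighbors $f$ and $g$, whereas it has degree at least~$4$. So at least two corners at $f$ belong to regions that are not quadrilaterals.

The graph $H$ is simple and bipartite with minimum degree at least~$3$. A region that is not a quadrilateral thus has length $2m\geq6$. It has $m$ corners at facets, and $4-2m\leq-\frac23m$. If $t$ is the number of facets of degree~$3$, then Euler's formula gives
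\[8=\sum_{\text{nodes}}(4-\text{degree})+\sum_{\text{regions}}(4-\text{length})\leq t-\tfrac23\cdot2t\leq0,\]
a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{proposition}\label{prop:split}
In a generic configuration, let $\cC$ be a separated family with $\Omega(V)=\sum_{C\in\cC}\Omega(C)$. Then every $C\in\cC$ satisfies $\Omega(C)=\sum_X\Omega(X)$, where $X$ ranges over the maximal sets dependent in~$C$.
\end{proposition}

\begin{proof}
If a pair $\{u,v\}\subseteq C$ is not dependent in $C$, then the redrawings $q$ with $q_u-q_v\in\R(p_u-p_v)$ form a proper subspace of $\cD(C)$. Choose $q\in\cD(C)$ outside all these subspaces. For $\lambda\in\CC$, two vertices in the same level set of $q-\lambda p$ satisfy $q_u-q_v=\lambda(p_u-p_v)$, so $\lambda$ is real and the pair is dependent. By Lemma~\ref{lem:gluing}, every level set with at least two elements is dependent in~$C$. Let $S_\lambda$ be the sum of the spaces $\Omega(L)_\CC$ over the level sets $L$ of $q-\lambda p$. It suffices to show that the $S_\lambda$ span $\Omega(C)_\CC$.

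Applying Proposition~\ref{prop:tangent} to a basis of $\Omega(C)$, we obtain linear maps
\[A\colon\Omega(C)\to\Omega(C)\qquad\text{and}\qquad B\colon\Omega(C)\to\sum_{D\in\cC\ssm\{C\}}\Omega(D)\]
with $\mu(\omega,q)=\mu(A\omega+B\omega,p)$. Hence, for all $\omega\in\Omega(C)_\CC$ and $\lambda\in\CC$,
\[\mu(\omega,\,q-\lambda p)=\mu\bigl((A-\lambda)\omega+B\omega,\,p\bigr).\]
By Lemma~\ref{lem:key} with $r=q-\lambda p$, the condition $(A-\lambda)\omega\in S_\lambda$ implies $\omega\in S_\lambda$. By induction on $k$, we get $\ker(A-\lambda)^k\subseteq S_\lambda$ for all~$k$. The generalized eigenspaces of $A$ span $\Omega(C)_\CC$, which concludes the proof.
\end{proof}

\begin{theorem}\label{thm:structure}
In a generic configuration of a planar incidence structure $J$,
\[\Omega(V)=\bigoplus_C\Omega(C)\qquad\text{and}\qquad\dim\Omega(V)=\sum_C\ex(C)=\sigma(J),\]
where $C$ ranges over the rigid components.
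\end{theorem}

\begin{proof}
Consider the separated families $\cC$ with $\Omega(V)=\sum_{C\in\cC}\Omega(C)$. The family $\{V\}$ is one of them. Choose one that covers as few pairs of vertices as possible, and suppose that some $C\in\cC$ is not rigid. Let $\cC'$ be obtained by replacing $C$ with the maximal sets dependent in~$C$. By Proposition~\ref{prop:split}, the stresses of the members of $\cC'$ still span $\Omega(V)$.

The family $\cC'$ is separated. Indeed, (T1) and (T3) follow from Corollary~\ref{cor:separated} for two new members, and are inherited from $\cC$ otherwise. For~(T2), a triple whose pairs are covered by $\cC'$ lies in a member of~$\cC$. If this member is not $C$, then it belongs to~$\cC'$. If it is $C$, then the three pairs lie in new members by~(T1), and Corollary~\ref{cor:separated} applies.

By Lemma~\ref{lem:gluing}, some pair in $C$ is not dependent in $C$, and by~(T1) it is not covered by~$\cC'$. This contradicts the choice of~$\cC$. So all members of $\cC$ are rigid, and the stresses of the rigid components span $\Omega(V)$. The rigid components form a thin family, so the sum is direct by Proposition~\ref{prop:lower}. By~\eqref{eq:rigid}, $\dim\Omega(V)=\sum_C\ex(C)\leq\sigma(J)$, and Proposition~\ref{prop:lower} gives the reverse inequality.
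\end{proof}

\begin{theorem}\label{thm:main}
Every realization $\polQ$ of a $3$-polytope $\pol$ satisfies
\[\dim\DC(\polQ)\geq|V|-|F|+1+\sigma(J(\pol)),\]
with equality on the open dense set of generic realizations. Hence $\pol$ has an indecomposable realization if and only if $\sigma(J(\pol))=|F|-|V|$.
\end{theorem}

\begin{proof}
Combine \eqref{eq:DC} with Proposition~\ref{prop:lower}, Lemma~\ref{lem:dense} and Theorem~\ref{thm:structure}.
\end{proof}

\begin{remark}
If a thin family attains $\sigma(J)$, then equality holds in~\eqref{eq:rigid} for each of its members, in every generic configuration. So the rigid components form the unique coarsest thin family attaining $\sigma(J)$. In particular, they are the same in all generic configurations.
\end{remark}

\section{A polynomial-time algorithm}\label{sec:algo}

We compute $\sigma(J(\pol))$ by deleting incidences one at a time, so that each deletion lowers $\sigma$ by exactly~$1$. Throughout this section, $J$ is obtained from $J(\pol)$ by deleting incidences. Its rigid components refer to a generic configuration, which exists by Lemma~\ref{lem:dense} and is used only in the proofs. Two vertices share at most two facets, so every pair has excess at most~$0$.

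\subsection{Overbraced sets}

A set $U\subseteq V$ is \defn{overbraced} if $|U|\geq2$ and $\ex(U)\geq1$. For $v\in U$, let $\Gamma(U,v)$ be the subgraph of the incidence graph induced by $U\ssm\{v\}$ and the facets that meet $U$ but do not contain~$v$.

\begin{lemma}\label{lem:connected}
Let $v\in U$. If $U$ is rigid or is a minimal overbraced set, then $\Gamma(U,v)$ is connected. In the second case, at least four facets contain both $v$ and another vertex of~$U$.
\end{lemma}

\begin{proof}
If $\Gamma(U,v)$ is disconnected, then $U=U_1\cup U_2$, where $U_1\cap U_2=\{v\}$, both sets have at least two elements, and every facet meeting both contains~$v$. The map equal to $p$ on $U_1$ and constant on $U_2$ is a redrawing but not a homothety, so $U$ is not rigid. Moreover $\ex(U)=\ex(U_1)+\ex(U_2)-1$ by~\eqref{eq:excess}, so $U$ is not a minimal overbraced set.

If $U$ is a minimal overbraced set, then $|U|\geq3$. If $k$ facets contain $v$ and another vertex of $U$, then $k-3=\ex(U)-\ex(U\ssm\{v\})\geq1$.
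\end{proof}

\begin{lemma}\label{lem:hinge}
Let $C_1,\dots,C_m$, with $m\geq1$, be distinct rigid components containing a vertex~$v$. Let $B_i$ be a set of facets, each containing $v$ and another vertex of $C_i$, and let $B=\bigcup_iB_i$. Then $\sum_i|B_i|-|B|\leq2m-2$.
\end{lemma}

\begin{proof}
We may assume that $B\neq\varnothing$. The graphs $\Gamma(C_i,v)$ are connected, and they are pairwise disjoint by (T1) and~(T3). Contract each of them to a node. We obtain as a minor a simple bipartite graph in which the $i$th of these nodes is joined to $B_i$, and $v$ is joined to~$B$. By planarity, $\sum_i|B_i|+|B|\leq2(m+1+|B|)-4$.
\end{proof}

\begin{proposition}\label{prop:tight}
If $|U|\geq2$ and $\ex(U)\geq0$, and no proper subset of $U$ is overbraced, then $U$ lies in a rigid component.
\end{proposition}

\begin{proof}
For $W\subseteq V$, let $\gamma(W)=\ex(W)-\sum_C\ex(W\cap C)$, where $C$ ranges over the rigid components with $|W\cap C|\geq2$. Suppose that $U$ lies in no rigid component. Then $\gamma(U)\geq0$.

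We enlarge $W$, starting from $W=U$. Suppose that some vertex $v\notin W$ lies in a rigid component having at least two vertices in~$W$. Let $C_1,\dots,C_m$ be all such components containing $v$, let $B_i$ be the set of facets containing $v$ and meeting $W\cap C_i$, and let $B=\bigcup_iB_i$. Adding $v$ to $W$ changes $\ex(W)$ by at least $|B|-3$, and it changes $\ex(W\cap C_i)$ by $|B_i|-3$. Any new term of the sum is the excess of a pair, which is at most~$0$. By Lemma~\ref{lem:hinge}, $\gamma$ increases by at least $3m-3-(2m-2)\geq0$. We eventually reach a set $W\supseteq U$ with $\gamma(W)\geq0$ such that every rigid component is contained in $W$ or has at most one vertex in~$W$.

Let $\omega\in\Omega(W)$, and write $\omega=\sum_C\omega^C$ as in Theorem~\ref{thm:structure}. Fix $v\notin W$. Let $C_1,\dots,C_m$ be the components whose stress is nonzero at some incidence of $v$, let $B_i=\{f ~;~ \omega^{C_i}_{vf}\neq0\}$, and let $B=\bigcup_iB_i$. By Remark~\ref{rmk:support}, we have $|B_i|\geq4$, and each facet in $B_i$ contains another vertex of~$C_i$. As $\omega$ vanishes at the incidences of $v$, every facet in $B$ lies in at least two of the~$B_i$. Thus $\sum_i|B_i|-|B|\geq\frac12\sum_i|B_i|\geq2m$, and Lemma~\ref{lem:hinge} forces $m=0$.

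Hence $\omega^C\in\Omega(W\cap C)$ for every $C$, and so $\omega^C=0$ unless $C\subseteq W$. It follows that
\[\dim\Omega(W)=\sum_{C\subseteq W}\ex(C)=\ex(W)-\gamma(W)\leq\ex(W).\]
By~\eqref{eq:rigid}, the set $W\supseteq U$ is rigid, a contradiction.
\end{proof}

\subsection{Deleting one incidence at a time}

Several rigid components can use the same incidence, so the incidence to delete must be chosen with care. Order the vertices as $v_1,\dots,v_N$ so that each nonempty tail $T_k=\{v_{k+1},\dots,v_N\}$ induces a connected subgraph of the graph of~$\pol$. The reverse of a breadth-first order has this property. Write $V_k=\{v_1,\dots,v_k\}$.

Suppose that $V_{k-1}$ contains no overbraced set of $J$, and let $U\subseteq V_k$ be a minimal overbraced set. Then $v_k\in U$. Let $K$ be the subgraph of the incidence graph of $J$ induced by $U$ and the facets containing at least two vertices of $U$, drawn on the boundary of~$\pol$. The edges of $\pol$ between vertices of $T_k$ do not meet $K$, so $T_k$ lies in a single region $R$ of~$K$. If $k=N$, we set $R=\varnothing$.

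\begin{lemma}\label{lem:deletion}
Let $v\in U\ssm\{v_k\}$. Some facet $f$ adjacent to $v$ in $K$ is not on the boundary of~$R$. For any such $f$, deleting the incidence $(v,f)$ gives a structure $J'$ with $\sigma(J')=\sigma(J)-1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:connected}, the vertex $v$ has at least four neighbors in~$K$. The graph $\Gamma(U,v)\cap K$ is connected, because it is obtained from $\Gamma(U,v)$ by removing facets of degree~$1$. If three neighbors of $v$ were on the boundary of $R$, they would form a $K_{3,3}$ minor of a plane graph together with $v$, the graph $\Gamma(U,v)\cap K$, and a new node placed in~$R$. So $f$ exists.

The deletion lowers the excess of a set by $1$ if the set contains $v$ and another vertex of $f$, and leaves it unchanged otherwise. Thus $U$ satisfies the hypotheses of Proposition~\ref{prop:tight} in both $J$ and~$J'$. In particular, some rigid component of $J'$ contains~$U$. The rigid components of $J'$ therefore form a thin family with total excess at least $\sigma(J')+1$ in~$J$. This proves that $\sigma(J)\geq\sigma(J')+1$.

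For the other inequality, the overbraced rigid components of $J$ form a thin family with total excess $\sigma(J)$. It suffices to show that at most one of them is affected by the deletion. Let $C$ be the rigid component of $J$ containing~$U$. Suppose that an overbraced rigid component $C'\neq C$ contains $v$ and another vertex $v'$ of~$f$. Since $C\cap C'=\{v\}$, we have $v_k\notin C'$. Since $C'$ is overbraced, it is not contained in $V_{k-1}$. So $C'$ meets~$T_k$. The graph $\Gamma(C',v)$ is connected, and it is disjoint from $K$ by (T1) and~(T3). Hence it lies in~$R$. The arc $v'f$ then shows that $f$ is on the boundary of $R$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:algo}
The number $\sigma(J(\pol))$ can be computed from the graph of a $3$-polytope $\pol$ in deterministic polynomial time.
\end{theorem}

\begin{proof}
A plane embedding of the graph gives $J=J(\pol)$. For $k=1,\dots,N$, and as long as $V_k$ contains an overbraced set, find a minimal one and delete an incidence as in Lemma~\ref{lem:deletion}. Deletions never increase an excess, so $V_{k-1}$ remains free of overbraced sets. At the end there are no overbraced sets, so $\sigma=0$. The number of deletions is therefore $\sigma(J(\pol))$, and it is at most the number of incidences.

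It remains to find minimal overbraced sets. By~\eqref{eq:excess}, the function $\ex$ is supermodular. It can thus be maximized in polynomial time over the subsets of a given set that contain a given pair~\cite{GLS}. Trying all pairs, we can test whether a set contains an overbraced subset. Starting from $V_k$, remove vertices as long as this test remains positive. What is left is a minimal overbraced set.
\end{proof}

\section{Additional applications}\label{sec:applications}

\subsection{Indecomposable realizations of \texorpdfstring{$4$}{4}-valent polytopes}

Theorem~\ref{thm:main} proves the existence of indecomposable realizations without constructing coordinates.

\begin{corollary}
Let $\pol$ be a $3$-polytope whose graph is $4$-regular, and in which every edge cut with at least two vertices on each side has at least $6$ edges. Then the generic realizations of $\pol$ are indecomposable.
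\end{corollary}

\begin{proof}
Here $|F|-|V|=2$. Let $U\subsetneq V$ with $|U|\geq2$, and let $W_1,\dots,W_m$ be the vertex sets of the connected components of the graph induced on $V\ssm U$. Let $\varphi_i$ be the number of facets with all their vertices in $W_i$, and let $b_i$ be the number of edges leaving~$W_i$. Then
\[\ex(U)=|U|-|F(U)|+4=2-\sum\nolimits_i\bigl(|W_i|-\varphi_i\bigr).\]
The graph induced on $W_i$ has $2|W_i|-b_i/2$ edges, hence $|W_i|-b_i/2+2$ regions. One of these regions contains a vertex of $U$, so $|W_i|-\varphi_i\geq b_i/2-1$. This is $1$ if $W_i$ is a single vertex, and at least $2$ otherwise.

Thus the only possible overbraced sets are $V$, with excess~$2$, and the complements of single vertices, with excess~$1$. A thin family contains at most one of them. So $\sigma(J(\pol))=2$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{example}
The corollary applies to the cuboctahedron and the rhombicuboctahedron. Their Archimedean realizations are decomposable: the first is a sum of two tetrahedra, and the second is a sum of a cube and an octahedron. No indecomposability criterion valid for all realizations can therefore give this conclusion.
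\end{example}

\subsection{Picard numbers of toric threefolds}

The Picard number of a projective toric variety is not determined by the combinatorial type of its fan~\cite{McConnell,Eikelberg}. In dimension~$3$, we obtain its least value.

\begin{corollary}
Among the projective toric threefolds whose fan is combinatorially isomorphic to the normal fan of a $3$-polytope $\pol$, the least Picard number is $|V|-|F|+1+\sigma(J(\pol))$.
\end{corollary}

\begin{proof}
These fans are the normal fans of the rational realizations $\polQ$ of~$\pol$. The Picard number is the dimension of the space of piecewise linear functions on the fan modulo linear functions, which is $\dim\DC(\polQ)$; see \cite[Sections~4.2 and~6.1]{CLS}. By Theorem~\ref{thm:main}, it suffices to know that rational realizations are dense.

We recall the argument for this fact, which goes back to Steinitz~\cite{SR}. By planarity, the vertices and facets can be ordered so that each is incident to at most three earlier ones. By (N2) and (N3), these incidences impose independent linear conditions on it. The points and planes of a realization can therefore be approximated one at a time by rational ones with the same incidences.
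\end{proof}

\begin{thebibliography}{CDGRY22}

\bibitem[CDGRY22]{CDGRY}
F.~Castillo, J.~Doolittle, B.~Goeckner, M.~S. Ross, and L.~Ying.
Minkowski summands of cubes.
\emph{Bull. Lond. Math. Soc.} 54, 2022. arXiv:2009.07252.

\bibitem[CLS11]{CLS}
D.~A. Cox, J.~B. Little, and H.~K. Schenck.
\emph{Toric varieties}.
Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[COPP26]{COPP}
J.~Curtis, G.~O'Brien, A.~Padrol, and G.~Poullot.
Deformation cones of 2-cubical combinatorial zonotopes.
arXiv:2610.13441, 2026.

\bibitem[Eik92]{Eikelberg}
M.~Eikelberg.
The Picard group of a compact toric variety.
\emph{Results Math.} 22:509--527, 1992.

\bibitem[Gal54]{Gale}
D.~Gale.
Irreducible convex sets.
In \emph{Proc. Internat. Congress Math., Amsterdam}, vol.~2, 217--218, 1954.

\bibitem[GLS81]{GLS}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
The ellipsoid method and its consequences in combinatorial optimization.
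\emph{Combinatorica} 1:169--197, 1981.

\bibitem[Kal82]{Kallay}
M.~Kallay.
Indecomposable polytopes.
\emph{Israel J. Math.} 41:235--243, 1982.

\bibitem[LY82]{LY}
L.~Lov\'asz and Y.~Yemini.
On generic rigidity in the plane.
\emph{SIAM J. Algebraic Discrete Methods} 3:91--98, 1982.

\bibitem[McC89]{McConnell}
M.~McConnell.
The rational homology of toric varieties is not a combinatorial invariant.
\emph{Proc. Amer. Math. Soc.} 105:986--991, 1989.

\bibitem[McM87]{McMullen}
P.~McMullen.
Indecomposable convex polytopes.
\emph{Israel J. Math.} 58:321--323, 1987.

\bibitem[Mey74]{Meyer}
W.~Meyer.
Indecomposable polytopes.
\emph{Trans. Amer. Math. Soc.} 190:77--86, 1974.

\bibitem[PP25]{PP}
A.~Padrol and G.~Poullot.
The graph of implicit edge dependencies for indecomposability and beyond.
arXiv:2512.05307, 2025.

\bibitem[PY16]{PY}
K.~Przes\l awski and D.~Yost.
More indecomposable polyhedra.
\emph{Extracta Math.} 31:169--188, 2016.

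\bibitem[RSZ21]{RSZ}
L.~Rastanawi, R.~Sinn, and G.~M. Ziegler.
On the dimensions of the realization spaces of polytopes.
\emph{Mathematika} 67:342--365, 2021.

\bibitem[She63]{Shephard}
G.~C. Shephard.
Decomposable convex polyhedra.
\emph{Mathematika} 10:89--95, 1963.

\bibitem[Smi87]{Smilansky}
Z.~Smilansky.
Decomposability of polytopes and polyhedra.
\emph{Geom. Dedicata} 24:29--49, 1987.

\bibitem[SR34]{SR}
E.~Steinitz and H.~Rademacher.
\emph{Vorlesungen \"uber die Theorie der Polyeder}.
Springer, 1934.

\bibitem[Whi89]{Whiteley}
W.~Whiteley.
A matroid on hypergraphs, with applications in scene analysis and geometry.
\emph{Discrete Comput. Geom.} 4:75--95, 1989.

\bibitem[Yos07]{Yost}
D.~Yost.
Some indecomposable polyhedra.
\emph{Optimization} 56:715--724, 2007.

\end{thebibliography}

\end{document}
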